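\documentclass[a4paper,12pt,oneside]{article}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\title{\LARGE\textbf{The Phase Transition for Circle Maps with a Flat Interval and Arbitrary Rotation Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\def\HD{\dim_{\mathrm H}}
\def\Cr{\mathbf{Cr}}

\begin{document}
\maketitle

\begin{abstract}
We consider $C^2$ circle maps with a flat interval, critical exponents $l_0,l_1>1$ and any irrational rotation number. We prove that the geometry is bounded if and only if $1/l_0+1/l_1<1$. In that case the non-wandering set has Hausdorff dimension strictly between $0$ and $1$, and for almost every rotation number we find the order at which the dimension vanishes at the transition. In the degenerate case the dimension need not be zero. We give a necessary and sufficient arithmetic condition for it to be positive, and we determine all its possible values. For $l_0=l_1=l\le2$ they form the interval $[0,1-1/l]$. The results apply to Cherry flows.
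\end{abstract}

\section{Introduction}

\subsection{Almost Smooth Maps with a Flat Interval}

Let $\mathscr L$ be the class of continuous non-decreasing circle maps $f$ of degree one with the following properties.
\begin{enumerate}
\item $f$ is constant on an open arc $U$.
\item $f$ maps $\mathbb S^1\setminus\overline U$ onto its image as a $C^2$ diffeomorphism.
\item If $x$ denotes the distance to $U$, then $f=h_0(x^{l_0})$ just to the left of $U$ and $f=h_1(x^{l_1})$ just to the right. Here $h_0,h_1$ are $C^2$ diffeomorphisms near $0$.
\end{enumerate}
Throughout, $l_0,l_1>1$. We put $l_n=l_0$ for even $n$ and $l_n=l_1$ for odd $n$, and
\[
\delta=1-\frac1{l_0}-\frac1{l_1},\qquad \Omega=\mathbb S^1\setminus\bigcup_{i\ge0}f^{-i}(U).
\]

\subsection{Rotation Number and Combinatorics}

The rotation number $\rho=[a_1,a_2,\dots]$ of $f$ is always irrational, and $\Omega$ is then the non-wandering set. The denominators of $\rho$ are given by $q_0=1$, $q_1=a_1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. We say that $\rho$ is of \emph{bounded type} if $\sup a_n<\infty$, of \emph{Roth type} if $\log q_{n+1}/\log q_n\to1$, and \emph{Diophantine} if this ratio is bounded.

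Let $x_n$ be the distance from the point $f^{q_n}(U)$ to $U$. Let $y_n<z_n$ be the distances from the endpoints of $f^{-q_n}(U)$ to $U$. The scalings of $f$ are
\[
\tau_n=\frac{x_n}{x_{n-2}},\qquad \alpha_n=\frac{y_n}{z_n},\qquad \nu_n=-\log\alpha_n .
\]
The geometry is called \emph{bounded} if $\inf\tau_n>0$ and \emph{degenerate} if $\tau_n\to0$.

\subsection{Discussion of the Results}

For $l_0=l_1=l$ and $\rho$ of bounded type, Graczyk, Jonker, \'Swi\c atek, Tangerman and Veerman \cite{GJSTV} found that the geometry is degenerate for $l\le2$ and bounded for $l>2$. They also showed that $\HD\Omega<1$. Palmisano \cite{P1} removed their Schwarzian hypothesis and proved, still for bounded type, that $\HD\Omega=0$ for $l\le 2$ and $\HD\Omega>0$ for $l>2$. For arbitrary $\rho$ she obtained degenerate geometry when $l\le2$, and bounded geometry with positive dimension when $l\ge3$ \cite{P2}. The range $2<l<3$ was left open there.

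For unequal exponents and the golden mean, Palmisano and Tangue \cite{PT} found a curve above which the geometry is bounded. Below it they proved degeneracy for maps that are already sufficiently degenerate, and they conjectured that it always holds. Tangue Ndawa \cite{T} proved degeneracy on the square $[1,2]^2$, for $C^3$ maps with negative Schwarzian derivative. He proved bounded geometry on $[2,\infty)^2\setminus\{(2,2)\}$ for bounded type, and above a certain curve for $\rho=[a,b,a,b,\dots]$.

We decide both questions, whether the geometry is bounded and whether the dimension is positive, for all $l_0,l_1>1$ and all irrational $\rho$. This closes the gap in \cite{P2} and proves the conjecture of \cite{PT} for maps in $\mathscr L$. The dividing curve is the hyperbola $\delta=0$, whatever $\rho$ is. The two questions turn out to have different answers: without an arithmetic hypothesis, the zero dimension statement of \cite{P1} is false. Exponents $\le1$ are not treated here; see \cite{V,G} for the exponent $1$.

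\subsection{Statement of Results}

Fix $M$ with $l_0,l_1\in[1+1/M,M]$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive constants that depend only on $M$. We call such constants \emph{uniform}. Estimates at level $n$ are asserted for $n\ge n_0(f)$. Put
\[
t_n=l_n^{-a_n},\qquad r_n=\frac{l_{n-1}}{l_n(l_{n-1}-1)} .
\]
For $\delta\le0$ define a sequence, depending only on $\rho$ and the exponents, by
\begin{align*}
u_n&=\sum_{k=1}^n\min\{a_k,\log(k+1)\} &&\text{if }\delta=0,\\
u_n&=t_nu_{n-2}+(1-t_{n+1})r_nu_{n-1},\quad u_0=u_1=1 &&\text{if }\delta<0.
\end{align*}

\begin{theo}\label{T1}
Let $f\in\mathscr L$. Then $-\log\tau_n\asymp\nu_n$, and:
\begin{enumerate}
\item if $\delta>0$, the geometry is bounded;
\item if $\delta\le0$, the geometry is degenerate and $\nu_n/u_n$ is bounded away from $0$ and $\infty$. The sequence $u_n$ grows at least linearly if $\delta=0$, and at least exponentially if $\delta<0$.
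\end{enumerate}
\end{theo}

\begin{theo}\label{T2}
Let $f\in\mathscr L$ and $\delta>0$. For every irrational $\rho$,
\[
\frac{c\,\delta}{\log(2/\delta)}\le\HD\Omega\le1-c .
\]
If $\rho$ is of Roth type, then
\[
\HD\Omega\asymp\min\Big\{1,\ \delta\,\liminf_{n\to\infty}\frac{\log q_n}{\sum_{k\le n}\min\{a_k,\log(2/\delta)\}}\Big\}.
\]
In particular, as $\delta\downarrow0$ the dimension has order $\delta$ for $\rho$ of bounded type, and order $\delta/\log\log(1/\delta)$ for almost every $\rho$.
\end{theo}

Call a sequence of integers $(N_n)$ \emph{admissible} if $1\le N_n\le a_n$. We write $Q_n$ for the denominators of $[N_1,N_2,\dots]$.

\begin{theo}\label{T3}
Let $f\in\mathscr L$ and $\delta\le0$.
\begin{enumerate}
\item $\HD\Omega>0$ if and only if some admissible sequence satisfies
\[
\log Q_{n+1}=O(\log Q_n)\quad\text{and}\quad u_1+\dots+u_n=O(\log Q_n).
\]
For Diophantine $\rho$ this means $u_1+\dots+u_n=O(\log q_n)$. For almost every $\rho$, and for every $\rho$ of bounded type, $\HD\Omega=0$.
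\item Let $r=\min\{r_0,r_1\}$. Then $\HD\Omega\le1/(1+r)$. For each $d\in[0,1/(1+r)]$ there is an irrational $\rho$ such that $\HD\Omega=d$ for every $f\in\mathscr L$ with these exponents and this rotation number.
\end{enumerate}
\end{theo}

For $l_0=l_1=l$ we have $1/(1+r)=1-1/l$. At $l=2$, the choice $a_n=2^n$ gives dimension zero and $a_n=n!$ gives positive dimension. Indeed, in both cases $u_1+\dots+u_n$ has order $n^2\log n$, while $\log q_n$ has order $n^2$ in the first case and $n^2\log n$ in the second.

\begin{theo}\label{T4}
Consider a Cherry flow whose saddle has eigenvalues $\lambda_1>0>\lambda_2$, and whose first return map lies in $\mathscr L$ with both exponents equal to $l=|\lambda_2|/\lambda_1>1$. Let $\mathcal Q$ be its quasi-minimal set. If $l>2$, then $1<\HD\mathcal Q<2$ for every rotation number. If $l\le2$, then $\HD\mathcal Q\le2-1/l$, and $\HD\mathcal Q>1$ exactly under the condition of Theorem \ref{T3}(1).
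\end{theo}

The main new step is a lower recursion for $\nu_n$ with exact coefficients and a positive remainder. It comes from adding up logarithms of cross-ratios, much as extremal widths are added in complex dynamics \cite{KL}. The upper recursion follows the scheme of \cite{GJSTV,P2}, with an error that is only logarithmic in $\nu_n$. Long passages are controlled by a $C^2$ form of Yoccoz's lemma (see \cite{dFdM}), proved in the Appendix. The mechanism behind Theorem \ref{T3}(2) is analogous to the one found by \L uczak \cite{Lu} for continued fractions with rapidly growing digits.

\section{Technical Tools}

\subsection{Basic Notations}

Put $U_k=f^{-k}(\overline U)$ and $A_n=U_{q_n}$. As in \cite{GJSTV}, $\underline i$ is the point $f^i(U)$ for $i\ge1$. The open arc between two nearby intervals is written $(A,B)$, and $[A,B]=A\cup(A,B)\cup B$. Constants $C_f$, and the symbols $O(\cdot)$ and $o(1)$, may depend on $f$. We write $X=Y\pm C$ for $|X-Y|\le C$.

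\subsection{Continued Fractions and Partitions}

Since $f$ is semiconjugate to the rotation by $\rho$, the intervals $U_k$ and the points $\underline i$ are ordered as for that rotation. The following facts are standard \cite{dMvS,GJSTV}.

The interval $A_n$ lies on the side of $U$ with exponent $l_n$. Put $I_n=(U,A_n)$. The first of the points $\underline i$ to enter $[U,A_{n-1}]$ is $\underline{q_n}$. Hence $f^{-i}$ is a diffeomorphism on $[U,A_{n-1}]$ for $0\le i<q_n$. We call the $q_n$ disjoint arcs
\[
f^{-i}(I_{n-1})=(U_i,U_{i+q_{n-1}}),\qquad 0\le i<q_n,
\]
the \emph{gaps of rank $n$}. The complement of $\bigcup_{k<q_n+q_{n-1}}U_k$ consists of all gaps of rank $n$ and $q_{n-1}$ gaps of rank $n+1$. Together they form the partition $\mathscr P_{n-1}$. Their closures cover $\Omega$.

When the level $n$ is fixed we abbreviate
\[
a=a_{n+1},\qquad l=l_{n-1},\qquad B_j=U_{q_{n-1}+jq_n}\quad(0\le j\le a).
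\]
Thus $B_0=A_{n-1}$ and $B_a=A_{n+1}$. Moving away from $U$ we meet, in this order,
\[
G_a,\ B_a,\ G_{a-1},\ B_{a-1},\ \dots,\ B_1,\ G_0,\ B_0 ,
\]
where $G_a=I_{n+1}$ has rank $n+2$ and $G_j=(B_{j+1},B_j)$ has rank $n+1$ for $j<a$. The point $\underline{q_n}$ lies in $G_{a-1}$. We call $G_0,\dots,G_a$ the \emph{children} of $I_{n-1}$. Pulling back defines the children of every gap of rank $n$.

The map $\varphi_n=f^{q_n-1}$ sends $fA_n$ onto $\overline U$ and $fB_j$ onto $B_{j-1}$ for $1\le j\le a$. The point $\underline1$ separates $fA_n$ from all the $fB_j$.

\subsection{Cross-Ratios}

For disjoint intervals $A,B$ with $G=(A,B)$, put
\[
L(A,B)=\int_A\int_B\frac{dx\,dy}{(x-y)^2},\qquad
\Cr(A,B)=\frac{|A||B|}{|A\cup G||G\cup B|}=1-e^{-L(A,B)} .
\]
The next lemma collects the usual distortion estimates in the form that we need.

\begin{lemma}\label{dist}
Let $T,fT,\dots,f^{k-1}T$ be arcs disjoint from $\overline U$, and let $H=f^k|_T$. Put $\epsilon(x)=C_f\sum_{i<k}Df^i(x)$ and
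\[
\Psi(x,y)=\frac1{y-x}-\frac{H'(x)}{H(y)-H(x)},\qquad \Psi(x,x)=\frac{H''(x)}{2H'(x)} .
\]
For a suitable $C_f$ the following hold in $T$.
\begin{enumerate}
\item[(a)] $\Psi(x,y')\le\Psi(x,y)+\epsilon(x)$ whenever $y<y'$.
\item[(b)] $L(HA,HB)\le L(A,B)+C_f\sum_{i<k}|f^iB|$.
\item[(c)] $\Cr(HA,HB)\le\Cr(A,B)\exp\big(C_f\sum_{i<k}|f^iG|\big)$.
\item[(d)] $|H''(x)/H'(x)|\le2H'(x)/\mathrm{dist}(H(x),\partial HT)+2\epsilon(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\mathbb S^1\setminus U$ with $[0,1]$ and let $P(x)=\int_0^xt^{l_1-1}(1-t)^{l_0-1}dt$. There is a smooth diffeomorphism $\psi$ of $[0,1]$ such that $P\circ\psi$ equals $x^{l_1}$ near $0$ and $P(1)-(1-x)^{l_0}$ near $1$. Hence $f=h\circ P\circ\psi$, where $h$ is a $C^2$ diffeomorphism of compact intervals.

Write $\Phi_H(x,y)=\log\frac{H(y)-H(x)}{y-x}$. Then $\Psi=\partial_x\Phi_H$, and $\Phi$ is additive under composition. The functions $\Phi_h$ and $\Phi_\psi$ have bounded first derivatives. Since $P'$ is log-concave, Jensen's inequality gives $\frac{P(y)-P(x)}{y-x}\ge\sqrt{P'(x)P'(y)}$. This says that $\partial_x\partial_y\Phi_P\le0$. As $P'$ is bounded, the chain rule gives (a).

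Since $L(HA,HB)-L(A,B)=\int_A\int_B\partial_x\partial_y\Phi_H$, integrating (a) over $B$ gives (b). For (c), note that $P$ decreases $L$, and therefore $\Cr$. If $A=[p_1,p_2]$ and $B=[p_3,p_4]$, then $h$ changes $\log\Cr$ by
\[
\Phi_h(p_1,p_2)-\Phi_h(p_1,p_3)+\Phi_h(p_3,p_4)-\Phi_h(p_2,p_4)\le C_f|G|,
\]
and the same holds for $\psi$. For (d), use (a) to compare $\Psi(x,x)$ with the values of $\Psi(x,\cdot)$ at the two ends of $T$.
\end{proof}

\subsection{A Priori Bounds}

For equal exponents, and with constants depending on $f$, the following bounds go back to \cite{GJSTV}.

\begin{prop}\label{real}
The total length of the gaps of rank $n$ tends to zero. For large $n$:
\begin{enumerate}
\item $\nu_n\ge c_0$ for a uniform $c_0>0$;
\item each gap of rank $n$ is at most $C$ times as long as either of the two intervals $U_k$ adjacent to it;
\item $f^{-i}$ has uniformly bounded distortion on $I_{n-1}$ for $0\le i<q_n$.
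\end{enumerate}
\end{prop}

\begin{proof}
Put $\kappa(B)=|B|/|(U,B)\cup B|$ and $\kappa_n=\kappa(A_n)=1-\alpha_n$. Let $F(x)$ be the distance from $f(x)$ to $\underline1$, on either side of $U$. The quantity $xF'(x)/F(x)$ is bounded, and it tends to the exponent as $x\to0$. Since $\underline1$ separates $fA_n$ from $fB_j$, we get $\Cr(fA_n,fB_j)\le C_f\kappa_n\kappa(B_j)$. Also $\kappa(B)\le C_f\Cr(U,B)$. Lemma \ref{dist}(c), applied to $\varphi_n$, gives
\begin{equation}\label{kappa}
\kappa(B_{j-1})\le K\kappa_n\kappa(B_j),\qquad1\le j\le a,
\end{equation}
for some $K=K(f)\ge1$. Hence $\kappa_{n-1}\le K\kappa_n$ and $\kappa_{n-1}\le(K\kappa_n)^a\kappa_{n+1}$. If $\kappa_n\ge1/2K$, the first inequality at the next level gives $\kappa_{n+1}\ge1/2K^2$. Otherwise the second gives $\kappa_{n+1}\ge2\kappa_{n-1}$. Therefore $\kappa_n\ge1/2K^2$ for all large $n$.

By Lemma \ref{dist}(c) again, $\Cr(U_i,U_{i+q_{n-1}})$ is bounded below for $i<q_n$. This proves (2) with a constant depending on $f$. It follows that the gaps of rank $n$ have total length at most $C_f\sum_{k\ge q_{n-1}}|U_k|$, which tends to zero.

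Now repeat the argument. The distortion factors tend to $1$ and $z_n\to0$, so \eqref{kappa} holds with $K=2M^2$ for large $n$. This gives (1) and (2) with uniform constants. Statement (3) follows by integrating Lemma \ref{dist}(d) over the gap, since $U$ and $A_{n-1}$ both have length $\gtrsim|I_{n-1}|$.
\end{proof}

In particular the semiconjugacy collapses only the intervals $U_k$. So $\Omega$ is a minimal Cantor set and coincides with the non-wandering set.

\section{Scaling near the Critical Point}

Let $b_j<b_j'$ be the distances from the endpoints of $B_j$ to $U$. Let $Y_n<Z_n$ be the distances from the endpoints of $fA_n$ to $\underline1$. Put
\[
m_j=\log\frac{b_j'}{b_j},\qquad \sigma_n=\sum_{j=0}^{a-1}l^{-j}=l_n(1-t_{n+1})r_n\asymp1 .
\]
Then $m_0=\nu_{n-1}$ and $m_a=\nu_{n+1}$. By Proposition \ref{real}(2),
\begin{equation}\label{adj}
b'_{j+1}\asymp b_j\quad(0\le j<a),\qquad x_n\asymp b_{a-1}\asymp z_{n+1}.
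\end{equation}

\subsection{The Lower Recursion}

\begin{lemma}\label{lower}
We have $m_1\gtrsim1$, $L(fA_n,fB_1)\gtrsim1$, and
\[
l_n\nu_n\ge l_n^{1-a_n}\nu_{n-2}+\sigma_n\nu_{n-1}+c\min\{a_n,\log(2+\nu_{n-2})\}.
\]
\end{lemma}

\begin{proof}
Let $B$ be an interval close to $U$, on the side with exponent $l'$, whose endpoints are at distances $y<z$ from $U$. Direct integration gives
\[
L(U,B)\ge\log(z/y)-|B|/|U| .
\]
If $X_1,X_2,\dots$ are disjoint intervals on the side of $\underline1$ opposite to $fB$, then
\begin{equation}\label{add}
\sum_iL(fB,X_i)\le\int_{F(y)}^{F(z)}\!\!\int_0^\infty\frac{dt\,ds}{(s+t)^2}=\log\frac{F(z)}{F(y)}\le l'\log\frac zy+C_f|B| .
\end{equation}

For $1\le j\le a$ put $\eta_j=C_f\sum|U_k|$, where $k$ runs from $q_{n-1}+(j-1)q_n$ to $q_{n-1}+jq_n$. Then $\sum_j\eta_j=o(1)$. Lemma \ref{dist}(b), applied to $\varphi_n$, and \eqref{add} with $B=B_j$ give
\begin{equation}\label{pull}
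L(fA_n,fB_j)\ge m_{j-1}-\eta_j,\qquad lm_j\ge m_{j-1}-2\eta_j .
\end{equation}
Since $l>1$, it follows that
\begin{equation}\label{mj}
m_j\ge l^{-j}\nu_{n-1}-\eta_j',\qquad\eta'_j\ge0,\quad\sum_j\eta_j'=o(1).
\end{equation}
This proves the first two claims.

Next we improve \eqref{pull} for $j=1$. Write $\tilde B_i$, $0\le i\le a_n$, for the intervals $B_i$ of level $n-1$. During its $q_n-1$ pullbacks, the pair $(U,A_{n-1})$ passes through each of the pairs $(\tilde B_i,\tilde B_{i+1})$, $0\le i<a_n$. On such a pair $f$ is the power $x^{l_n}$ followed by a $C^2$ diffeomorphism. In the coordinate $s=\log x$, pulling back by the power increases $L$ by
\[
\iint\Big(\frac1{4\sinh^2\frac{s-s'}2}-\frac{l_n^2}{4\sinh^2\frac{l_n(s-s')}2}\Big)\,ds\,ds' ,
\]
where the integral is taken over the two intervals. The integrand is positive, and it extends continuously to $s=s'$ with the value $(l_n^2-1)/12$.

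By \eqref{adj}, the gap between the two intervals has uniformly bounded length in the coordinate $s$. By \eqref{mj}, both intervals have length $\gtrsim1$ in that coordinate as long as $l_n^{-i}\nu_{n-2}\ge c_0$. Each such $i$ therefore contributes a uniform positive amount. The number of such $i$ is $\gtrsim\min\{a_n,\log(2+\nu_{n-2})\}$. Using Lemma \ref{dist}(b) for the other steps, we obtain
\[
L(fA_n,fB_1)\ge\nu_{n-1}+c\min\{a_n,\log(2+\nu_{n-2})\}-o(1).
\]

Finally, $fA_n=f\tilde B_{a_n}$ and $fB_0=fA_{n-1}$. So \eqref{pull} and \eqref{mj} at level $n-1$ give
\[
L(fA_n,fB_0)\ge l_n^{1-a_n}\nu_{n-2}-o(1).
\]
Now apply \eqref{add} to $B=A_n$ and the family $fB_0,\dots,fB_a$, using \eqref{pull} and \eqref{mj} for the terms with $j\ge2$. The total error is $o(1)$, and the positive remainder absorbs it.
\end{proof}

\subsection{The Upper Recursion}

We use the distance to $U$ as coordinate on $I_{n-1}$, and put $g=f^{q_n}$ on $[0,b_1]$. Then $g(0)=x_n$, $g(b_j)=b_{j-1}$ and $g(x)>x$. Let $D_n=D\varphi_n(\underline1)$, and define $\mu_n$ and $\xi$ by
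\[
e^{\mu_n}=\frac{D_nY_{n-1}}{y_{n-1}}=\Big(\frac{b_0}\xi\Big)^{l-1}.
\]
Since $F(b_0)=Y_{n-1}$, we have $D_nF(x)\asymp\xi(x/\xi)^l$ on $[0,b_0]$. By Proposition \ref{real}(3), $\varphi_n$ has bounded distortion on $(fA_n,fB_1)$. Hence
\begin{equation}\label{shape}
x_n\asymp D_nY_n,\qquad g(x)-x_n\asymp\xi(x/\xi)^l,\qquad g'(x)\asymp(x/\xi)^{l-1}.
\end{equation}

\begin{lemma}\label{mu}
We have $b_{a-1}\gtrsim\xi$ and $-C\le\mu_n\lesssim\nu_n$. Moreover,
\begin{align}
\log(b_j/\xi)&=\frac{l^{-j}\mu_n}{l-1}\pm C\qquad(0\le j<a),\label{bj}\\
l_n\nu_n&=l_n^{1-a_n}\mu_{n-1}+\sigma_n\mu_n\pm C.\label{numu}
\end{align}
\end{lemma}

\begin{proof}
If $a=1$, then $L(fA_n,fB_1)\gtrsim1$ gives $Y_{n-1}\ge|fB_1|\gtrsim Y_n$. So $D_nY_{n-1}\gtrsim x_n\asymp b_0$, which means $b_0\gtrsim\xi$.

If $a\ge2$, take $x=\min\{2x_n,b_1\}$. Then $g(x)-x_n\gtrsim x_n$. For $x=2x_n$ this follows from $g(x)>x$. For $x=b_1$ it follows from $x_n<b_1$ and $m_1\gtrsim1$. By \eqref{shape}, $x_n\lesssim\xi(x_n/\xi)^l$, so $x_n\gtrsim\xi$. In both cases $b_{a-1}\gtrsim\xi$ and $\mu_n\ge-C$.

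For $1\le j<a$ we have $b_j\ge x_n\gtrsim\xi$, so \eqref{shape} gives
\begin{equation}\label{step}
b_{j-1}/\xi\asymp(b_j/\xi)^l .
\end{equation}
This implies \eqref{bj}, because the errors form a geometric series. By \eqref{adj} and \eqref{shape},
\[
\frac{Z_{n+1}}{Y_n}\asymp\frac{D_nF(b_{a-1})}{x_n}\asymp\Big(\frac{b_{a-1}}\xi\Big)^{l-1},\qquad
\frac{Y_{n-1}}{Y_n}\asymp e^{\mu_n}\frac{b_0}{b_{a-1}} .
\]
By \eqref{bj}, their logarithms are $l^{1-a}\mu_n\pm C$ and $\sigma_n\mu_n\pm C$. Now write
\[
l_n\nu_n=\log(Z_n/Y_{n-1})+\log(Y_{n-1}/Y_n)\pm C
\]
and use the first estimate at level $n-1$. This gives \eqref{numu}, which in turn gives $\mu_n\lesssim\nu_n$.
\end{proof}

For $0\le j<a$ put
\[
d_j=b_j-b_{j+1}=|G_j\cup B_{j+1}|,\qquad j^*=\min\{j+1,a-j\}.
\]

\begin{lemma}\label{passage}
For $0\le j<a$,
\[
\frac{e^{-C\nu_n}}{(j^*)^2}\le\frac{d_j}{b_0}\le\frac C{(j^*)^2},\qquad
\Big|\log\frac{|G_j|}{d_j}+\nu_n\Big|\lesssim\min\{a,\log(2+\nu_n)\}.
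\]
Also $|\mu_{n+1}-\nu_n|\lesssim\min\{a,\log(2+\nu_n)\}$.
\end{lemma}

\begin{proof}
Choose a large uniform $V$. Let $J$ be the first $j\in[0,a-1]$ with $b_j\le V\xi$, and put $J=a-1$ if there is none. By \eqref{bj} and $\mu_n\lesssim\nu_n$,
\[
J+1\lesssim\min\{a,\log(2+\nu_n)\}.
\]
By \eqref{step}, $b_j\le b_{j-1}/2$ for $1\le j\le J$.

We claim that $d_j\asymp b_j$ for $j\le J$. For $j<J$ this has just been shown. For $j=0$ and $j=a-1$ it follows from \eqref{adj} together with $m_1\gtrsim 1$ and $m_a\gtrsim1$. In the remaining case $0<j=J<a-1$ we have $b_J\asymp\xi$, so $g'\lesssim1$ on $[b_{J+1},b_J]$. Hence $d_J\gtrsim d_{J-1}\gtrsim\xi$, which proves the claim.

Lemma \ref{yoccoz} in the Appendix now gives, for $J\le j<a$,
\begin{equation}\label{yoc}
d_j\asymp\frac{b_J}{\min\{j-J+1,a-j\}^2},\qquad\frac{|G_j|}{d_j}\asymp\frac{|G_J|}{d_J}.
\end{equation}
(For $J=a-1$ this is already contained in the claim.) The upper bound for $d_j$ follows, because $b_j\le2^{-j}b_0$ for $j\le J$ and $j+1\le(J+1)(j-J+1)$ for $j\ge J$. The lower bound follows from $b_{a-1}\ge e^{-C\nu_n}b_0$, a consequence of \eqref{bj}.

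The map $\varphi_{n-1}$ has bounded distortion on $(fA_{n-1},\underline1)$. It sends this interval onto $(U,\underline{q_{n-1}})$, and it sends $fG_0$ onto $I_n$. Therefore
\[
\frac{|G_0|}{b_0}\asymp\frac{|fG_0|}{Y_{n-1}}\asymp\frac{y_n}{x_{n-1}}\asymp\alpha_n .
\]
For $1\le j<a$ we have $g'\asymp b_{j-1}/b_j$ on $G_j$, by \eqref{adj}, \eqref{shape} and \eqref{step}. So $|G_j|/b_j\asymp|G_{j-1}|/b_{j-1}$. We use this for $j\le J$ and \eqref{yoc} for $j>J$. The result is $|\log(|G_j|/d_j)+\nu_n|\lesssim J+1$.

Finally, $\varphi_{n+1}=f^{q_{n+1}-q_n}\circ\varphi_n$. The map $f^{q_{n+1}-q_n}$ sends $G_{a-1}\ni\underline{q_n}$ onto $I_n$ with bounded distortion. Hence $D_{n+1}\asymp D_ny_n/|G_{a-1}|$, and
\[
e^{\mu_{n+1}}=\frac{D_{n+1}Y_n}{y_n}\asymp\frac{x_n}{|G_{a-1}|}\asymp\frac{d_{a-1}}{|G_{a-1}|}.
\]
This proves the last statement.
\end{proof}

\begin{prop}\label{rec}
We have $\nu_n\asymp\nu_{n-1}$. With $\chi_n=\min\{a_n,\log(2+\nu_n)\}$,
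\[
\nu_n=t_n\nu_{n-2}+(1-t_{n+1})r_n\nu_{n-1}+e_n,\qquad \chi_n\lesssim e_n\lesssim\chi_n+\chi_{n-1}.
\]
\end{prop}

\begin{proof}
Lemma \ref{lower} gives $\nu_n\gtrsim\nu_{n-1}$. Inserting the last estimate of Lemma \ref{passage} into \eqref{numu} gives $\nu_n\lesssim\nu_{n-1}$. So the logarithms $\log(2+\nu_k)$ at neighbouring levels are comparable. The same two estimates then give the bounds on $e_n$.
\end{proof}

\begin{prop}\label{gaps}
Let $I$ be a gap of rank $n$. Denote its children, and the intervals between them, again by $G_j$ and $B_j$. For $0\le j<a$,
\[
\frac{e^{-C\nu_{n+1}}}{(j^*)^2}\le\frac{|G_j|}{|I|}\le\frac{Ce^{-c\nu_{n+1}}}{(j^*)^2},\qquad
\frac{|G_j\cup B_{j+1}|}{|I|}\le\frac C{(j^*)^2}.
\]
Moreover $e^{-C\nu_{n+1}}\le|G_a|/|I|\le Ce^{-c(\nu_{n+1}+\nu_{n+2})}$, and $|B_1|\gtrsim|I|$.
\end{prop}

\begin{proof}
By Proposition \ref{real}(3) we may take $I=I_{n-1}$. The estimates for $j<a$ follow from Lemma \ref{passage}. For $G_a$ use $b_a/b_0=e^{-\nu_{n+1}}b_a'/b_0$ and $e^{-C\nu_n}\le b_a'/b_0\le1$. For $B_1$ use $m_1\gtrsim1$ and \eqref{adj}. Indices can be shifted because $\nu_n\asymp\nu_{n+1}$, and constants can be absorbed because $\nu_n\ge c_0$.
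\end{proof}

\section{Proof of Theorem \ref{T1}}

We have $x_{n-2}\ge z_{n-1}$ and $x_n\le y_{n-1}$, so $-\log\tau_n\ge\nu_{n-1}$. By \eqref{adj} and \eqref{bj},
\[
-\log\tau_n\le\nu_{n-1}+\log(b_0/b_{a-1})+C\lesssim\nu_n .
\]
Thus $-\log\tau_n\asymp\nu_n$.

Put $E_n=\nu_n+t_{n+1}\nu_{n-1}$, so that $E_n\asymp\nu_n$. Since $(1-t_{n+1})(r_n-1)=-\delta\sigma_n$, Proposition \ref{rec} becomes
\begin{equation}\label{energy}
E_n-E_{n-1}=-\delta\sigma_n\nu_{n-1}+e_n,\qquad1\lesssim e_n\lesssim\log(2+E_{n-1}).
\end{equation}
From now on $S_n=\nu_1+\dots+\nu_n$. The choice of the first few terms is irrelevant.

\paragraph{The case $\delta>0$.}
By \eqref{energy}, $E_n$ decreases by at least $1$ when $E_{n-1}\ge C\delta^{-2}$. It increases by a uniform amount when $E_{n-1}\le c\delta^{-1}$. Also $E_n\asymp E_{n-1}$. Hence for large $n$
\begin{equation}\label{bounded}
\delta^{-1}\lesssim\nu_n\lesssim\delta^{-2},
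\end{equation}
and the geometry is bounded. It follows that $\log(2+\nu_n)\asymp\log(2/\delta)$. Summing \eqref{energy} gives, for large $n$,
\begin{equation}\label{mean}
\delta S_n\asymp\sum_{k\le n}\min\{a_k,\log(2/\delta)\}.
\end{equation}

\paragraph{The case $\delta=0$.}
Now $1\lesssim E_n-E_{n-1}\lesssim\sqrt{E_{n-1}}$, so $n\lesssim\nu_n\lesssim n^2$. Therefore $\chi_n\asymp\min\{a_n,\log(n+1)\}$. Summing \eqref{energy} gives $\nu_n\asymp u_n$.

\paragraph{The case $\delta<0$.}
Put $\hat E_n=u_n+t_{n+1}u_{n-1}$. Since $u_n\ge u_{n-1}/l_n$, we have $\hat E_n\asymp u_n$. The computation leading to \eqref{energy} gives
\begin{equation}\label{hat}
\hat E_n-\hat E_{n-1}=|\delta|\sigma_nu_{n-1}\asymp|\delta|\hat E_{n-1}.
\end{equation}
So $u_n$ grows at least exponentially. The recursion has positive coefficients and $e_n>0$, so $\nu_n/u_n$ is bounded below. Since $\nu_n\lesssim\nu_{n-1}$, we have $e_n=O(n)$. At step $n$, the quantity $\max\{\nu_n/u_n,\nu_{n-1}/u_{n-1}\}$ increases by at most $e_n/u_n$, which is summable. So $\nu_n/u_n$ is also bounded above.\qed

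\section{Proof of Theorem \ref{T2}}

We first prove an estimate that serves in both regimes. For $\kappa>0$ put
\[
\mathfrak D(\kappa)=\sup_{(N_n)\text{ admissible}}\ \liminf_{n\to\infty}\frac{\log Q_n}{\log Q_n+\log Q_{n+1}+\kappa S_n}.
\]

\begin{prop}\label{frost}
For every $f\in\mathscr L$ we have $\HD\Omega\ge\mathfrak D(C)$.
\end{prop}

\begin{proof}
As in \cite{P1} we use a mass distribution, but we put it on a subtree of the gaps. Fix an admissible sequence. Let $P_n/Q_n$ be the convergents of $\rho'=[N_1,N_2,\dots]$, and let $\theta_n=|Q_{n-1}\rho'-P_{n-1}|$. Then
\[
\theta_n=N_{n+1}\theta_{n+1}+\theta_{n+2},\qquad\theta_n\le1/Q_n .
\]
Select one gap of large rank. In each selected gap of rank $n$, select the children $G_j$ with $j<N_{n+1}$ and the child $G_a$. Giving mass $\theta_n$ to each selected gap of rank $n$ defines a non-atomic measure $\mathfrak m$ on $\Omega$. By Proposition \ref{gaps} and $N_{n+1}\le Q_{n+1}/Q_n$, a selected gap of rank $n$ has length at least $C_f^{-1}e^{-CS_n}Q_n^{-2}$.

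Let $X$ be a short interval with $\mathfrak m(X)>0$. Take the smallest selected gap whose closure contains $X\cap\operatorname{supp}\mathfrak m$, and let $n$ be its rank. Then $X$ meets the closures of $k$ selected children, where $2\le k\le2Q_{n+1}/Q_n$. So $X$ contains at least $k-1$ of the intervals $B_{j+1}$ with $j<N_{n+1}$, and $|B_{j+1}|\gtrsim|G_j|$. Since $S_{n+1}\lesssim S_n$,
\[
|X|\ge C_f^{-1}k\,e^{-CS_n}Q_{n+1}^{-2},\qquad\mathfrak m(X)\le k/Q_{n+1}.
\]
For $0<s<1$ this gives
\[
\frac{\mathfrak m(X)}{|X|^s}\le C_fk^{1-s}Q_{n+1}^{2s-1}e^{sCS_n}\le2C_f\frac{(Q_nQ_{n+1}e^{CS_n})^s}{Q_n}.
\]
The right side is bounded when $s$ is smaller than the lower limit in $\mathfrak D(C)$. The mass distribution principle completes the proof.
\end{proof}

\paragraph{Proof of Theorem \ref{T2}.}
By \eqref{mean}, $S_n\lesssim n\delta^{-1}\log(2/\delta)$. Proposition \ref{frost} with $N_n\equiv1$ gives the first lower bound.

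Let $p_j$ be the lengths of the children of a gap, divided by the length of that gap. By Proposition \ref{gaps}, $\sum p_j\le1-c$ and $\sum p_j^{3/4}\le C$. H\"older's inequality gives a uniform $s<1$ with $\sum p_j^s\le1$. So $\sum_{I\in\mathscr P_n}|I|^s$ is eventually non-increasing, and $\HD\Omega\le s$.

Now let $\rho$ be of Roth type, and put $x=\liminf(\log q_n)/S_n$. By \eqref{mean}, we have to show that $\HD\Omega\asymp\min\{1,x\}$. The lower bound is Proposition \ref{frost} with $N_n=a_n$.

For the upper bound, suppose first that $\delta$ is smaller than a suitable uniform constant. By \eqref{bounded}, $\nu_n$ is then large enough to absorb the factors $C$ in Proposition \ref{gaps}. So $\mathscr P_{n-1}$ consists of at most $2q_n$ gaps, each of length at most $C_fe^{-cS_n/2}$. Hence $\HD\Omega\lesssim x$. If $\delta$ is not small, then $x\gtrsim1$ and the bound is trivial.

For bounded type, the lower limit in the theorem is bounded away from $0$ and $\infty$ in terms of $\sup a_n$. Almost every $\rho$ is of Roth type, and $(\log q_n)/n$ converges to L\'evy's constant. By the ergodic theorem for the Gauss map, the mean of $\min\{a_k,T\}$ is then comparable to $\log T$ for all $T\ge2$. This gives the last assertion.\qed

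\section{Proof of Theorem \ref{T3}}

In this section $\delta\le0$. Thus $\nu_n\to\infty$, and $S_n$ is comparable to $u_1+\dots+u_n$ with constants depending on $f$.

\begin{prop}\label{cover}
$\HD\Omega\le\mathfrak D(c/4)\le1/2$, where $c$ is the constant of Proposition \ref{gaps}.
\end{prop}

\begin{proof}
Suppose first that $s>1/2$, and let $\Sigma_n$ be the sum of $|I|^s$ over all gaps of rank $n$. Proposition \ref{gaps} gives $\Sigma_{n+1}\le o(1)(\Sigma_n+\Sigma_{n-1})$, so $\Sigma_n\to0$. Hence $\HD\Omega\le1/2$.

Now let $0<s<\HD\Omega$, so that $s<1/2$. The $s$-dimensional Hausdorff content of $\Omega$ is a positive number $2h$. Fix a large $n_1$, and then a large $\Lambda$. Put $N_n=a_n$ for $n\le n_1$. For $n\ge n_1$ put
\[
R_n=Q_n^{(1-2s)/s}e^{-cS_n/4},\qquad N_{n+1}=\min\{a_{n+1},\lceil\Lambda R_n\rceil\}.
\]

Retain all gaps of rank $n_1-1$ and $n_1$, and the children $G_a$ of the former. In each retained gap $I$ of rank $n\ge n_1$, retain $G_a$ and the $G_j$ with $j^*\le N_{n+1}$. If any children remain, then $N_{n+1}\ge\Lambda R_n$. By Proposition \ref{gaps} they lie in a single interval of length $\lesssim|I|/(\Lambda R_n)$, which we set aside.

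From now on $\Sigma_n$ is the sum of $|I|^s$ over the retained gaps of rank $n$. With a constant $C_s$ depending only on $s$ and $M$,
\[
\Sigma_{n+1}\le C_se^{-cs\nu_{n+1}}N_{n+1}^{1-2s}\,\Sigma_n+C_se^{-cs(\nu_n+\nu_{n+1})}\Sigma_{n-1}.
\]
We choose $n_1$ so that $2C_s\le e^{cs\nu_n/2}$ for $n\ge n_1$. Induction then gives
\[
\Sigma_n\le KQ_n^{1-2s}e^{-csS_n/2}=KR_n^se^{-csS_n/4},
\]
with $K$ independent of $\Lambda$. The $s$-th powers of the lengths of the intervals set aside therefore add up to at most $CK\Lambda^{-s}\sum_ne^{-csS_n/4}$. We choose $\Lambda$ so that this is at most $h$.

For every $n\ge n_1$, the set $\Omega$ is covered by the closures of three families: the intervals set aside, the retained gaps of rank $n$, and the children $G_a$ of the retained gaps of rank $n-1$. Each of the last two families contributes at most $KR_n^s$. So $h\le2KR_n^s$, and $R_n$ is bounded below. Therefore $N_{n+1}=O(R_n)$ and $Q_{n+1}=O(Q_nR_n)$. This says that
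\[
\log Q_n+\log Q_{n+1}+\frac c4S_n\le\frac1s\log Q_n+O(1).
\]
Hence $\mathfrak D(c/4)\ge s$.
\end{proof}

\paragraph{Proof of Theorem \ref{T3}(1).}
For any $\kappa>0$, the inequality $\mathfrak D(\kappa)>0$ is equivalent to the stated condition. So the criterion follows from Propositions \ref{frost} and \ref{cover}. For Diophantine $\rho$, note that $Q_n\le q_n$ and that $N_n=a_n$ is admissible. If $\log q_n=O(n)$ the condition fails, because $u_1+\dots+u_n$ grows at least quadratically.\qed

\medskip
For the second part we need two lemmas.

\begin{lemma}\label{sparse}
Let $n_1<n_2<\cdots$ be such that $a_{n+1}$ is bounded for $n\notin\{n_k\}$. If $\gamma\ge1$ and $\HD\Omega>1/(1+\gamma)$, then
\[
S_{n_k}=O\Big(\sum_{i\le k}\gamma^{k-i}n_i\Big).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{cover}, some admissible sequence satisfies
\[
\log Q_{n+1}+cS_n/4\le\gamma\log Q_n
\]
for large $n$. For $n\notin\{n_k\}$ we have $\log Q_{n+1}\le\log Q_n+O(1)$. Hence $\log Q_{n_{k+1}}\le\gamma\log Q_{n_k}+O(n_{k+1})$. The claim follows, since $S_n=O(\log Q_n)$.
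\end{proof}

\begin{lemma}\label{growth}
Let $\delta<0$. For $m>n\ge1$ we have $u_m\ge(1-t_{m+1})\,r_mu_n$. If $a_m=1$ and $m\ge3$, then $u_m\le r_m\hat E_{m-2}$.
\end{lemma}

\begin{proof}
Put $v=t_mu_{m-2}+r_mu_{m-1}$, so that $(1-t_{m+1})v\le u_m\le v$. The case $m=n+1$ is now clear. For $m\ge3$,
\[
v=r_mt_{m-1}u_{m-3}+\big(t_m+(1-t_m)r_mr_{m-1}\big)u_{m-2}.
\]
As $r_0,r_1>1$, the bracket is decreasing in $t_m\in(0,1/l_m]$. At $t_m=1/l_m$ it equals $1/l_m+r_m/l_{m-1}=r_m$. Hence $v\ge r_m\hat E_{m-2}$, with equality if $a_m=1$. By \eqref{hat}, $\hat E_{m-2}\ge\hat E_n\ge u_n$ for $n\le m-2$.
\end{proof}

\paragraph{Proof of Theorem \ref{T3}(2): the upper bound.}
If $\delta=0$, then $r=1$ and Proposition \ref{cover} applies. Let $\delta<0$, and suppose that $\HD\Omega>1/(1+\gamma)$, which forces $\gamma>1$. Given $\varepsilon>0$, let $n_k$ enumerate the indices with $t_{n+1}<\varepsilon$. There are infinitely many, since $\rho$ is not of bounded type.

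Lemma \ref{sparse} gives $u_{n_k}=O(n_k^2\gamma^k)$. As $u_n$ grows at least exponentially, this implies $\limsup k^{-1}\log u_{n_k}\le\log\gamma$. On the other hand, Lemma \ref{growth} gives $u_{n_{k+1}}\ge(1-\varepsilon)r\,u_{n_k}$. Letting $\varepsilon\to0$ we obtain $\gamma\ge r$, as required.

\paragraph{Proof of Theorem \ref{T3}(2): all values occur.}
The value $0$ is given by bounded type. Let $d=1/(1+\beta)$ with $\beta\ge r$. We take
\[
a_{n_k+1}=\lceil\exp\exp k^2\rceil,\qquad a_n=1\ \text{ for all other }n,
\]
and we choose the indices $n_k$ so that
\begin{equation}\label{choice}
S_{n_k}=\beta^{k+o(k)},\qquad n_k\le\beta^{k/2}e^{o(k)} .
\end{equation}
(For $\beta=1$ the first condition means $\log S_{n_k}=o(k)$.)

If $\delta=0$, then $S_n=n^{2+o(1)}$, and $n_k=k+\lfloor\beta^{k/2}\rfloor$ will do.

If $\delta<0$, we use only indices $n$ of the parity for which $r_n=r$. Choose $n_1\ge2$ of this parity. Let $n_{k+1}$ be the first such $n\ge n_k+2$ with $\hat E_{n-1}\ge\beta^{k+1}$. This is a valid induction, because $\hat E_{n-1}$ depends only on $a_1,\dots,a_n$ and tends to infinity. We get $u_{n_k}\gtrsim\beta^k$ for $k\ge2$.

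If $n_{k+1}>n_k+2$, minimality gives $u_{n_{k+1}}\lesssim\beta^{k+1}$. If $n_{k+1}=n_k+2$, Lemma \ref{growth} gives
\[
u_{n_{k+1}}\le r\hat E_{n_k}=(r+o(1))u_{n_k},
\]
because $t_{n_k+1}\to0$. As $r\le\beta$, it follows that $u_{n_k}=\beta^{k+o(k)}$. By \eqref{hat}, $S_n$ is comparable to $u_n$, and $n_k=O(k)$. So \eqref{choice} holds in this case too.

For $1\le\gamma<\beta$, the conclusion of Lemma \ref{sparse} contradicts \eqref{choice}. Together with $\HD\Omega\le1/2$, this gives $\HD\Omega\le d$.

For $\gamma>\beta$, take $N_{n_k+1}=\min\{a_{n_k+1},\lceil\exp\gamma^k\rceil\}$ and $N_n=1$ otherwise. For $n_k<n\le n_{k+1}$ we have $n=o(\gamma^k)$ and $S_n=o(\gamma^k)$. Therefore
\[
\log Q_n=(1+o(1))\frac{\gamma^{k+1}}{\gamma-1},\qquad\log Q_{n+1}\le(\gamma+o(1))\log Q_n .
\]
Proposition \ref{frost} gives $\HD\Omega\ge1/(1+\gamma)$. Letting $\gamma\downarrow\beta$ we obtain $\HD\Omega=d$.\qed

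\medskip
Maps with these rotation numbers exist, since the family $f+t$ realizes every rotation number.

\section{Applications: Cherry Flows}

A Cherry flow is a smooth flow on the torus that has no closed orbit and whose only singularities are a hyperbolic sink and a hyperbolic saddle. It has a closed transversal. The first return map to this transversal extends to a circle map $f$ with a flat interval, with exponent $|\lambda_2|/\lambda_1$ on both sides. The quasi-minimal set $\mathcal Q$ consists of the saddle and the trajectories through the non-wandering set $\Omega$ of $f$. We refer to \cite{MSMM,P1} for these facts.

\paragraph{Proof of Theorem \ref{T4}.}
A flow box shows that $\mathcal Q$ contains a diffeomorphic copy of a product $\Omega\times[0,\varepsilon]$. Apart from the saddle, $\mathcal Q$ is a countable union of Lipschitz images of $\Omega\times[0,1]$. The product formula \cite[Chapter 8]{Mat} gives $\HD(\Omega\times[0,1])=1+\HD\Omega$. Hence $\HD\mathcal Q=1+\HD\Omega$. The theorem follows from Theorems \ref{T2} and \ref{T3}, with $\delta=1-2/l$.\qed

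\appendix
\section{Appendix}

We prove the estimate \eqref{yoc}, in the notation of Lemma \ref{passage}. For $C^3$ maps with negative Schwarzian derivative this is Yoccoz's lemma \cite{dFdM}. Here Lemma \ref{dist}(a) takes the place of the Schwarzian.

\begin{lemma}\label{yoccoz}
Suppose that $J\le a-2$, so that $d_J\asymp b_J\asymp\xi$. Then \eqref{yoc} holds for $J\le j<a$.
\end{lemma}

\begin{proof}
Let $W=[b_{a-1},b_{J+1}]$. On $W$ we have $x\asymp\xi$ and $g'\asymp1$.

\emph{Step 1: the error terms.} Let $T=(fA_n,fB_1)$, so that $|T|\asymp b_0/D_n$. The intervals $f^iT$, $i<q_n$, are the gaps of rank $n$, and $f^i$ has bounded distortion on $T$. Hence
\[
\sum_{i<q_n}Df^i=o(1)\,D_n/b_0\quad\text{on }T .
\]
Lemma \ref{dist}(d) then gives $|\varphi_n''/\varphi_n'|\lesssim D_n/b_0$ on $T$. On $W$ we have $D_nF'\asymp1$ and $|F''/F'|\lesssim1/\xi$, and also $\xi\lesssim b_0$. Therefore
\[
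|g''|\lesssim1/\xi,\qquad\xi\sum_{i<q_n}Df^i=o(1)\quad\text{on }W .
\]

Rescale so that $\xi=1$. By Lemma \ref{dist}(a), for $x,y\in W$,
\begin{equation}\label{two}
\frac{g''(x)}{2g'(x)}\ge\Psi(x,y)-o(1)\ \text{ if }y>x,\qquad
\frac{g''(x)}{2g'(x)}\le\Psi(x,y)+o(1)\ \text{ if }y<x.
\end{equation}
Here $\Psi(x,y)=\big(1-g'(x)/g[x,y]\big)/(y-x)$, and $g[x,y]$ is the slope of the chord.

Put $\Delta(x)=g(x)-x>0$, so that $\Delta(b_{j+1})=d_j$. At the right end of $W$ we have $\Delta=d_J\asymp1$. Also $d_{a-1}\asymp b_{a-1}\asymp1$, so \eqref{shape} gives $\Delta=d_{a-2}\asymp1$ at the left end.

\emph{Step 2: the shape of $\Delta$.} Let $\Delta$ attain its minimum $\varepsilon$ at $p$. We claim that
\begin{equation}\label{parab}
\Delta(x)\asymp\varepsilon+(x-p)^2\quad\text{on }W .
\end{equation}
Suppose that $\Delta(x)\le\eta$, where $\eta$ is a small uniform constant. Then $x$ is at distance $\gtrsim1$ from $\partial W$. Since $\Delta>0$ and $|\Delta''|\lesssim1$, Taylor's formula gives $|\Delta'(x)|\lesssim\sqrt{\Delta(x)}$. If $y$ is the right end of $W$, then $g[x,y]\ge1+c$. So the first inequality in \eqref{two} gives $\Delta''(x)\asymp1$.

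Choose a uniform $\lambda>0$ such that the $\lambda$-neighbourhood of $\{\Delta\le\eta/2\}$ lies in $\{\Delta\le\eta\}$. Suppose that $\Delta(x),\Delta(y)\le\eta'\le\eta/2$ and $x-y\ge\lambda$. The second inequality in \eqref{two} gives
\[
1\lesssim\frac{\sqrt{\eta'}+\eta'/\lambda}{\lambda}+o(1).
\]
This is impossible if $\eta'$ is a small enough uniform constant. So $\{\Delta\le\eta'\}$ has diameter less than $\lambda$.

If $\varepsilon>\eta'$, then \eqref{parab} is trivial. Otherwise $\Delta''\asymp1$ for $|x-p|\le\lambda$, and $\Delta\asymp1$ elsewhere. This proves \eqref{parab}.

\emph{Step 3: counting iterates.} For $w\in[x,g(x)]\subset W$,
\[
\Delta(w)=(g(x)-w)+(g(w)-g(x))\asymp\Delta(x).
\]
So the number of iterates between two points of an orbit in $W$ is comparable to the integral of $1/\Delta$ between them.

Let $x\in W$ and $\varrho=\sqrt{\Delta(x)}$. By \eqref{parab}, the integral of $1/\Delta$ from $x$ to the end of $W$ lying away from $p$ is $\lesssim1/\varrho$. If $\varrho$ is small, then $[x-\varrho,x+\varrho]\subset W$ and $\Delta\lesssim\varrho^2$ on this interval. So the integrals from $x$ to both ends are $\gtrsim1/\varrho$. Taking $x=b_{j+1}$ we get
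\[
\min\{j-J+1,a-j\}\asymp d_j^{-1/2},\qquad J\le j\le a-2.
\]
The same holds for $j=a-1$, since $d_{a-1}\asymp1$.

For $j\le a-2$, the map $g^{j-J}$ sends $[b_{j+1},b_j]$ onto $[b_{J+1},b_J]$ and $G_j$ onto $G_J$. Its distortion is uniformly bounded, because $|g''/g'|\lesssim1$ on $W$ and the intermediate intervals are disjoint. So $|G_j|/d_j\asymp|G_J|/d_J$. For $j=a-1$, use $g'\asymp1$ on $G_{a-1}$ and $d_{a-1}\asymp d_{a-2}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{dFdM} E. de Faria and W. de Melo, Rigidity of critical circle mappings I, \emph{J. Eur. Math. Soc.} 1 (1999), 339--392.
\bibitem{G} J. Graczyk, Dynamics of circle maps with flat spots, \emph{Fund. Math.} 209 (2010), 267--290.
\bibitem{GJSTV} J. Graczyk, L. B. Jonker, G. \'Swi\c atek, F. M. Tangerman and J. J. P. Veerman, Differentiable circle maps with a flat interval, \emph{Comm. Math. Phys.} 173 (1995), 599--622.
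\bibitem{KL} J. Kahn and M. Lyubich, The quasi-additivity law in conformal geometry, \emph{Ann. of Math.} 169 (2009), 561--593.
\bibitem{Lu} T. \L uczak, On the fractional dimension of sets of continued fractions, \emph{Mathematika} 44 (1997), 50--53.
\bibitem{MSMM} M. Martens, S. van Strien, W. de Melo and P. Mendes, On Cherry flows, \emph{Ergodic Theory Dynam. Systems} 10 (1990), 531--554.
\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{dMvS} W. de Melo and S. van Strien, \emph{One-Dimensional Dynamics}, Springer, 1993.
\bibitem{P1} L. Palmisano, A phase transition for circle maps and Cherry flows, \emph{Comm. Math. Phys.} 321 (2013); arXiv:1203.6301.
\bibitem{P2} L. Palmisano, Unbounded regime for circle maps with a flat interval, \emph{Discrete Contin. Dyn. Syst.} 35 (2015); arXiv:1403.7794.
\bibitem{PT} L. Palmisano and B. Tangue, A phase transition for circle maps with a flat spot and different critical exponents, arXiv:1907.10909.
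\bibitem{T} B. Tangue Ndawa, Cherry maps with different critical exponents: bifurcation of geometry, arXiv:2107.06105.
\bibitem{V} J. J. P. Veerman, Irrational rotation numbers, \emph{Nonlinearity} 2 (1989), 419--428.
\end{thebibliography}

\end{document}
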